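\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cone}{\mathtt{Cone}}
\DeclareMathOperator{\hilb}{\mathtt{hilb}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\rk}{rk}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmplanar}{Theorem \ref{Planar}}
\newtheorem*{thmsum}{Theorem \ref{ThreeSum}}
\newtheorem*{thmtwist}{Theorem \ref{Twist}}
\newtheorem*{thmflow}{Theorem \ref{Flow}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

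\begin{document}

\title{Speyer's invariant for graphs\\ and equivariant localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speyer used the $K$-theory of the Grassmannian to attach a polynomial $g$ to a matroid.
We determine, by equivariant localization, how this polynomial behaves when a graph is cut along a few vertices.
In particular, we prove Panzer's conjecture that $g''(-1)=-2$ for every $3$-connected planar graph.
We also prove the identities he conjectured for star--triangle moves, three-sums and twists, and his conjectured relation between $g''(0)$ and the flow polynomial of a cubic graph.
\end{abstract}

\section{Introduction}

Let $G$ be a $2$-connected graph.
Its cut space is a point of a Grassmannian, and the closure of the torus orbit through this point has a class in $K$-theory.
From that class, Speyer~\cite{Spe} extracted a polynomial $g_G(\lambda)$.
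Fink and Speyer~\cite{FS} expressed this polynomial, for an arbitrary matroid, as a sum over torus fixed points.

The linear coefficient of $g_G$ is Crapo's beta invariant.
The other coefficients are much less well understood.
Most work on them has concerned their signs; see for instance \cite{FSS,BF24,EFL,Wang,GX}.
Panzer~\cite{Pan} asked instead what $g_G$ knows about the graph.
He expanded it around $\lambda=-1$, as
$$g_G(\lambda)=\lambda\sum_{i\ge0}N_i(G)\,(1+\lambda)^i .$$
One always has $N_0(G)=1$, and Panzer proved that $N_1(G)=0$.
The first interesting term is therefore $N_2(G)=-g_G''(-1)/2$, which is unbounded even on $3$-connected graphs.
After computing a large number of examples, he conjectured that $N_2$ obeys a list of graph-theoretic identities.
In this paper we prove these identities.

We state our main results.
The first says that $N_2$ gives an obstruction to planarity.

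\begin{thmplanar}
If $G$ is a $3$-connected planar graph, then $N_2(G)=1$.
\end{thmplanar}

This comes from a formula for three-sums.
If $H$ is a graph with three marked vertices, write $H^{\triangle}$ for the result of adding three new edges which join them in a triangle.

\begin{thmsum}
Let the $3$-connected graph $G$ be the union of edge-disjoint subgraphs $H$ and $H'$ which share a set $Z$ of three vertices.
Suppose that $H-Z$ and $H'-Z$ have $k\ge1$ and $k'\ge1$ components. Then
$$N_2(G)=N_2(H^{\triangle})+N_2(H'^{\triangle})-kk'.$$
\end{thmsum}

When $H'$ consists of the three edges at a trivalent vertex, this is the star--triangle identity $N_2(G)=N_2(H^{\triangle})+1-k$.

A cut of size four can be \newword{twisted}: we separate the two sides and rejoin them after permuting the four vertices or edges of the cut by a double transposition.
Panzer's conjecture concerns edge cuts.
Twists along vertex cuts come from the study of Feynman periods~\cite{Sch}.

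\begin{thmtwist}
We have $N_2(G)=N_2(G^\theta)$ if $G^\theta$ is obtained from $G$ by twisting either
\begin{enumerate}
\item[\rm(a)] a cut of four edges, where $G$ and $G^\theta$ are $3$-connected, or
\item[\rm(b)] a cut of four vertices, where $G$ is $4$-connected and has at least seven vertices.
\end{enumerate}
\end{thmtwist}

Our last result, also conjectured in~\cite{Pan}, concerns the expansion at $\lambda=0$.
Let $T_G$ be the Tutte polynomial and write $T_G(0,y)=\sum\beta_jy^j$.
Up to sign and a change of variable, this is the flow polynomial.

\begin{thmflow}
If $G$ is a $2$-connected cubic graph with $n$ vertices, then $g_G''(0)=2n\beta_1-4\beta_2$.
\end{thmflow}

The idea we take from~\cite{FS} is that $g_G$ is an equivariant Euler characteristic which does not depend on the torus variables, so that one may introduce those variables and compute at fixed points.
Fink and Speyer used this to treat graphs, and matroids, glued along two vertices.
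In that case the polytope of the result is a slice of a product of matroid polytopes.
For larger cuts we argue differently.
We refine their sum to a sum over orderings of the edges, as in \cite{BF22,BEST}, and then sum over the ways to interleave the two sides.
What remains is a kernel depending only on the size of the cut.
For three vertices it is short enough to give a formula for all of $g_G$ (Proposition~\ref{Exact}).

Section~\ref{sec:background} reviews the localization formulas we need.
Section~\ref{sec:gluing} constructs the kernel.
To use it we must know the constant terms of some Euler characteristics, and in Section~\ref{sec:constant} we find them by contracting posets of subgraphs.
Sections~\ref{sec:three}, \ref{sec:twist} and~\ref{sec:flow} contain the proofs of the theorems.

\subsection{Notation}

Graphs have no loops. They may have parallel edges, but $3$-connected graphs are simple and have at least four vertices, and $2$-connected graphs have at least two edges.
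We identify a graph with its cycle matroid.
If $A$ is a set of edges, $v$ a vertex and $U$ a set of vertices, then $v\sim_AU$ means that some path in $A$ joins $v$ to a vertex of $U$.
We write $e_A$ for the indicator vector of $A$.
The Euler characteristic $\chi$ of a poset is that of its order complex, so $\chi(\emptyset)=0$.

\section{Background on localization}\label{sec:background}

\subsection{The formula of Fink and Speyer}

Let $M$ be a matroid on $E$. Introduce variables $t_e$ for $e\in E$, and two more variables $x$ and $y$. Throughout the paper,
$$z=xy,\qquad a(t)=1-x/t,\qquad b(t)=1-yt.$$
For a basis $I$, let $\Cone_I(M)$ be the tangent cone of the matroid polytope at $e_I$, and let $\hilb(\Cone_I(M))$ be the rational function enumerating its lattice points. Put
$$F_M=\sum_{I}\hilb(\Cone_I(M))\prod_{i\in I}a(t_i)\prod_{j\notin I}b(t_j).$$
This is the localization formula for the Euler characteristic of the $K$-class of $M$, multiplied by the exterior algebras of the tautological subbundle and the dual quotient bundle.

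\begin{theorem}[{\cite[Sections 8 and 9]{FS}}]\label{FSthm}
If $M$ has no loops or coloops and has $c$ connected components, then $F_M=(-1)^cg_M(z-1)$.
In particular, $F_M$ does not involve the $t_e$.
The polynomial $g_M$ is unchanged by duality and by series and parallel extension.
\end{theorem}

The reader may take this as the definition of $g_M$. For a $2$-connected graph, it says that
\begin{equation}\label{FN}
F_G=(1-z)\sum_iN_i(G)z^i.
\end{equation}

\begin{example}\label{Pyramid}
Let $M_0$ be the loopless matroid of rank $2$ on four elements with exactly one parallel pair.
It is series-parallel, and $F_{M_0}=1-z$.
The polytope of $U_{2,4}$ is cut by a square into two copies of the polytope of $M_0$.
Since $F$ is a valuation and is multiplicative on direct sums \cite[Sections 4 and 9]{FS}, we have $F_{U_{2,4}}=2(1-z)-(1-z)^2=1-z^2$.
\end{example}

\subsection{Sums over orderings}

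For an ordering $\sigma=(\sigma_1,\ldots,\sigma_m)$ of any set of variables' indices, put
$$w_\sigma=\prod_{i=1}^{m-1}\frac1{1-t_{\sigma_{i+1}}/t_{\sigma_i}}.$$
If $f$ assigns a Laurent polynomial to each ordering of $E$, we write $\int f=\sum_\sigma w_\sigma f(\sigma)$.
Call $f$ \newword{compatible} if exchanging two adjacent elements $i,j$ of $\sigma$ always changes $f(\sigma)$ by a multiple of $t_i-t_j$.
Compatible functions are the equivariant $K$-classes on the permutohedral toric variety, and $\int$ is the Euler characteristic.
If $f$ is compatible then $\int f$ is a Laurent polynomial, because the simple poles along $t_i=t_j$ cancel in pairs.
We write $\CT$ for the constant term with respect to the variables $t_e$.

Let $B(\sigma)$ be the greedy basis of $M$: it consists of the elements which are not spanned by their predecessors.
The next formula appears, in equivalent forms, in \cite{BF22} and~\cite{BEST}.

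\begin{lemma}\label{Orderings}
We have $F_M=\int\prod_{i\in B(\sigma)}a(t_i)\prod_{j\notin B(\sigma)}b(t_j)$.
\end{lemma}

\begin{proof}
By the greedy algorithm, the cone dual to $\Cone_I(M)$ is subdivided into the chambers $\{\zeta_{\sigma_1}\le\zeta_{\sigma_2}\le\cdots\}$ for which $B(\sigma)=I$.
Duality preserves linear relations among indicator functions of closed cones, and it turns lower dimensional cones into cones containing a line, on which $\hilb$ vanishes \cite[Chapters IV and VIII]{Bar}.
The dual of the chamber of $\sigma$ has Hilbert series $w_\sigma$.
So $\hilb(\Cone_I(M))=\sum_{B(\sigma)=I}w_\sigma$.
\end{proof}

\subsection{Thresholds}

Let $\cP$ be a family of subsets of $E$, closed under enlargement, which contains $E$ but not $\emptyset$.
Its \newword{threshold} $t_{\cP}$ is the function sending $\sigma$ to $t_e$, where $e$ is the last element of the shortest initial segment of $\sigma$ lying in $\cP$.
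Thresholds are compatible.

\begin{lemma}\label{Demazure}
Let $f=\prod t_{\cP}^{\,n_{\cP}}$, where the integers $n_{\cP}$ sum to zero.
For $A\subseteq E$, put $n(A)=\sum_{\cP\ni A}n_{\cP}$. Then
$$\CT\int f=1-\chi\{A: n(A)<0\}.$$
In particular, $\CT\int t_{\cP'}/t_{\cP}$ is $1$ if $\cP\setminus\cP'$ is empty and is $0$ if $\cP\setminus\cP'$ is contractible.
\end{lemma}

\begin{proof}
The fan of the permutohedral variety has a ray $-e_A$ for each proper nonempty $A$, and a cone for each chain.
If $A$ is an initial segment of $\sigma$, the exponent of $f(\sigma)$ pairs with $-e_A$ to give $-n(A)$.
So the $f(\sigma)$ are the local generators of $\mathcal O(\sum n(A)D_A)$.
The weight zero part of $H^p$ of this line bundle is the reduced cohomology $\widetilde H^{p-1}$ of the complex of chains on which $n$ is negative \cite[Theorem 9.1.3]{CLS}.
\end{proof}

We will show that posets are contractible by means of one standard fact: two order-preserving maps which are pointwise comparable are homotopic.

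\section{A gluing computation}\label{sec:gluing}

We start with an identity of rational functions.
It is a case of the multiplicative form~\cite{BFLR} of a theorem of Greene~\cite{Gre}; we include the short proof.

\begin{lemma}\label{Shuffle}
Let $\tau$ and $\tau'$ be orderings of two sets, inducing the same ordering $\kappa$ on their intersection.
The sum of $w_\sigma$, over the orderings of the union which extend both, is $w_\tau w_{\tau'}/w_\kappa$.
\end{lemma}

\begin{proof}
Adjoin a common first element and a common last element; sending their variables to $\infty$ and $0$ recovers the original statement.
Both sides now factor over the gaps in $\kappa$.
So we may assume that only the first and last elements are shared. Call their variables $p$ and $q$.
If $\tau$ or $\tau'$ has no other element there is nothing to prove.
Otherwise let $c$ and $d$ be the variables of their second elements.
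Split the sum according to the second element of $\sigma$, and apply induction to each part.
The claim reduces to
$$\frac{1-q/c}{(1-c/p)(1-d/c)}+\frac{1-q/d}{(1-d/p)(1-c/d)}=\frac{1-q/p}{(1-c/p)(1-d/p)},$$
which holds on clearing denominators.
\end{proof}

Fix a set $Z$ of $\ell+1$ vertices, called \newword{terminals}.
A \newword{side} is a connected graph $H$ containing $Z$, in which each component of $H-Z$ is adjacent to all the terminals.
We allow $H-Z$ to be empty.
A set $A$ of edges of $H$ determines a partition $\pi(A)$ of $Z$, recording which terminals it connects.
We order partitions by refinement, from the finest $\hat0$ to the coarsest $\hat1$.

Add the edges of $H$ one at a time, in an order $\tau$.
The partition of $Z$ runs through a maximal chain
$$\hat0=\pi_0<\pi_1<\cdots<\pi_\ell=\hat1,$$
the \newword{flag} of $\tau$.
Call the $\ell$ edges at which it changes \newword{special}, and write $s_1,\ldots,s_\ell$ for their variables.
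Let $B_0(\tau)$ be the greedy basis of the graph $H/Z$, in which the terminals are identified.
An edge lies in $B(\tau)$ but not in $B_0(\tau)$ exactly when it joins two components that both contain terminals.
Thus $B(\tau)$ is the disjoint union of $B_0(\tau)$ and the special edges.
We collect the factors of the other edges in the compatible function
$$\omega(\tau)=\prod_{i\in B_0(\tau)}a(t_i)\prod_{j\notin B(\tau)}b(t_j).$$

For a set $\cU$ of partitions, closed upward, containing $\hat1$ and not $\hat0$, let $t_{\cU}$ be the threshold of $\{A:\pi(A)\in\cU\}$.
For $\hat0<\pi<\hat1$ put $\delta_\pi=t_{>\pi}/t_{\ge\pi}$.
Then $\delta_\pi=s_{i+1}/s_i$ if $\pi=\pi_i$, and $\delta_\pi=1$ if $\pi$ is not in the flag.

Now let $H'$ be a second side, whose data we mark with primes.
A \newword{shuffle} $\nu$ is an interleaving of $(s_1,\ldots,s_\ell)$ with $(s_1',\ldots,s_\ell')$.
After reading $i$ unprimed and $j$ primed letters of $\nu$, we record the partition $\pi_i\vee\pi'_j$.
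Give a letter $s$ the factor $a(s)$ if it changes this partition, and the factor $b(s)$ if it does not.
Let $\phi_\nu$ be the product of these $2\ell$ factors, and define the \newword{kernel}
\begin{equation}\label{Kernel}
\Phi(\pi_\bullet,\pi'_\bullet)=\prod_{i=1}^{\ell-1}\Big(1-\frac{s_{i+1}}{s_i}\Big)\Big(1-\frac{s'_{i+1}}{s'_i}\Big)\sum_\nu w_\nu\,\phi_\nu.
\end{equation}
We call the coefficient of $\phi_\nu$ in~\eqref{Kernel} the \newword{weight} of $\nu$.
By Lemma~\ref{Shuffle}, the weights sum to $1$.

\begin{prop}\label{Glue}
Let $G$ be obtained by gluing $H$ and $H'$ along $Z$. Then
$$F_G=\sum_{\tau,\tau'}w_\tau w_{\tau'}\,\omega(\tau)\,\omega'(\tau')\,\Phi(\pi_\bullet,\pi'_\bullet).$$
The kernel is a Laurent polynomial. Changing only $\pi_i$ changes it by a multiple of $s_i-s_{i+1}$, and likewise for $\pi'_j$.
\end{prop}

\begin{proof}
Let $\sigma$ order the edges of $G$, inducing $\tau$ and $\tau'$ on the sides and a shuffle $\nu$ on their special edges.
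The matroid $G/Z$ is the direct sum of $H/Z$ and $H'/Z$, and $\pi(A\cup A')=\pi(A)\vee\pi(A')$.
So the integrand of Lemma~\ref{Orderings} at $\sigma$ is $\omega(\tau)\omega'(\tau')\phi_\nu$.
Fix $\tau$, $\tau'$ and $\nu$.
Apply Lemma~\ref{Shuffle} twice, to sum over the positions of the nonspecial edges of $H'$ and then over those of $H$.
The sum of the $w_\sigma$ is found to be $w_\tau w_{\tau'}$ times the weight of $\nu$. This proves the formula.

The weights have poles only along the divisors $s_i=s'_j$, and these are simple.
If two letters are adjacent in $\nu$ and have equal values, the product of their factors depends only on the total change in the number of blocks across the two steps.
So the poles cancel between shuffles which differ by exchanging $s_i$ and $s'_j$.
Next, set $s_i=s_{i+1}$.
This kills the weight of $\nu$ unless these two letters are adjacent, and in that case the same remark shows that $\phi_\nu$ is independent of $\pi_i$.
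\end{proof}

\section{Constant terms for graphs}\label{sec:constant}

In a connected graph, let $U$ be a nonempty set of vertices and $v\notin U$.
Write $t_{v,U}$ for the threshold of $\{A: v\sim_AU\}$.
If the vertices are listed in any order $v_0,v_1,\ldots$, then
\begin{equation}\label{Kruskal}
\{t_e: e\in B(\sigma)\}=\{t_{v_i,\{v_0,\ldots,v_{i-1}\}}(\sigma): i\ge1\},
\end{equation}
with no repetitions on the right.
Indeed, whenever an edge joins two components, exactly one vertex stops being the earliest in its component.

\begin{lemma}\label{CutVertices}
Suppose that $\epsilon$ edges, and $\kappa$ vertices other than $v$, lie on every path from $v$ to $U$. Then
$$\CT\int\frac1{t_{v,U}}\sum_{j\notin B(\sigma)}t_j=\epsilon-\kappa.$$
\end{lemma}

\begin{proof}
We sum first over all edges $j$.
The poset $\{A: v\sim_AU,\ j\notin A\}$ is empty if $j$ lies on every path, and otherwise has a greatest element.
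By Lemma~\ref{Demazure}, the total is $\epsilon$.

It remains to show that the sum over $j\in B(\sigma)$ contributes $\kappa$.
Choose a path $v=v_0,v_1,\ldots,v_h\in U$, with edge set $A_0$, and continue this list to all the vertices.
By~\eqref{Kruskal}, we must examine the posets
$$\cA_i=\{A: v\sim_AU,\ v_i\not\sim_A\{v_0,\ldots,v_{i-1}\}\}.$$
If $i>h$, then $A\subseteq A\cup A_0\supseteq A_0$ contracts $\cA_i$.
Let $1\le i\le h$.
If $v_i$ lies on every path from $v$ to $U$, then $\cA_i$ is empty.
Otherwise, let $A_1$ consist of the edges not incident to $v_i$, and let $A^\circ$ be the component of $A$ containing $v$.
Then $A\supseteq A^\circ\subseteq A_1$ contracts $\cA_i$.
\end{proof}

This recovers Panzer's theorem, which we will need.

\begin{cor}[\cite{Pan}]\label{NOne}
If $G$ is $2$-connected, then $N_0(G)=1$ and $N_1(G)=0$. Hence $N_2(G)$ is the coefficient of $z^2$ in $F_G$.
\end{cor}

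\begin{proof}
The constant coefficient of $F_G$ is $\CT\int1=1$.
The coefficient of $z$ is $\CT\int\sum_{i\in B(\sigma)}\sum_{j\notin B(\sigma)}t_j/t_i$.
Expand the sum over $i$ by~\eqref{Kruskal}.
In Lemma~\ref{CutVertices} we always have $\epsilon=0$, while $\kappa$ is $1$ for $|U|=1$ and $0$ for $|U|>1$.
So this coefficient is $-1$. Now use~\eqref{FN}.
\end{proof}

In the next two lemmas, $H$ is a side.

\begin{lemma}\label{Components}
Let $H-Z$ have $k$ components.
Let $\cC(\cU)$ be the poset of nonempty $C\subseteq Z$ such that the partition into $C$ and singletons is not in $\cU$. Then
$$\CT\int t_{\cU}\sum_{i\in B_0(\tau)}\frac1{t_i}=k\big(1-\chi(\cC(\cU))\big).$$
\end{lemma}

\begin{proof}
List the vertices of $H-Z$ so that each one, except the first in its component, has an earlier neighbor in the list.
Let $U_v$ consist of $Z$ and the vertices before $v$.
By~\eqref{Kruskal} for $H/Z$, the left side is $\sum_v(1-\chi(\cA_v))$, where
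$$\cA_v=\{A: v\sim_AU_v,\ \pi(A)\notin\cU\}.$$

Let $K$ be the component of $v$ in $H-U_v$.
For $A\in\cA_v$, let $A^\circ$ consist of the edges of $A$ having an end that can be reached from $v$ by a path in $A$ avoiding $U_v$.
Adding the edges of $K$ to $A^\circ$ does not alter its partition of $Z$.
So $A\supseteq A^\circ\subseteq A^\circ\cup E(K)$ retracts $\cA_v$ onto its members of the form $E(K)\cup J$, where $J$ is a nonempty set of edges from $K$ to $U_v$.
Whether such a set belongs to $\cA_v$ depends only on the terminals that $J$ meets.

If $v$ has an earlier neighbor in the list, the edge to that neighbor can be added to every $J$ and is also allowed by itself. So $\cA_v$ is contractible.
Otherwise $K$ is a whole component of $H-Z$.
Enlarge $J$ by all the edges from $K$ to the terminals that $J$ already meets.
This retracts our poset onto a copy of $\cC(\cU)$.
\end{proof}

\begin{lemma}\label{States}
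Suppose that $|Z|\le4$ and $H-Z$ is nonempty.
Let $\Sigma$ be a nonempty chain of partitions strictly between $\hat0$ and $\hat1$, whose finest member has only one block $C$ that is not a singleton.
Then $\{A:\pi(A)\in\Sigma\}$ is contractible.
\end{lemma}

\begin{proof}
Let $A^\circ$ be the component of $A$ containing $C$.
Then $\pi(A^\circ)=\pi(A)$, unless $\pi(A)$ has two blocks of size two, in which case $\pi(A^\circ)$ is the finest member of $\Sigma$.
Let $A_0$ consist of the edges of $H-Z$ and the edges from $H-Z$ to $C$.
Then $\pi(A_0)$ is the finest member of $\Sigma$, and $\pi(A^\circ\cup A_0)=\pi(A^\circ)$.
So $A\supseteq A^\circ\subseteq A^\circ\cup A_0\supseteq A_0$ is a contraction.
\end{proof}

\section{Proof of Theorems \ref{ThreeSum}, \ref{Planar}}\label{sec:three}

In this section $Z=\{1,2,3\}$. Our goals are the following two results.

\begin{theorem}\label{ThreeSum}
Let the $3$-connected graph $G$ be the union of edge-disjoint subgraphs $H$ and $H'$ whose common vertices are those of $Z$.
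If $H-Z$ and $H'-Z$ have $k\ge1$ and $k'\ge1$ components, then
$$N_2(G)=N_2(H^{\triangle})+N_2(H'^{\triangle})-kk'.$$
\end{theorem}

\begin{theorem}\label{Planar}
If $G$ is a $3$-connected planar graph, then $N_2(G)=1$.
\end{theorem}

We first compute the whole polynomial. For a side $H$, write $\langle f\rangle=\CT\int\omega f$, and define
$$P=\langle a(s_1)\rangle,\quad Q=\langle b(s_2)\rangle,\quad R=\langle a(s_1)b(s_2)\rangle,\quad D_\pi=\langle1-\delta_\pi\rangle,$$
where $\pi$ runs over the three partitions of $Z$ into two blocks.
Give $x$ and the $t_e$ degree $1$, and $y$ degree $-1$.
All the integrands have degree zero, so these brackets are polynomials in $z$.

\begin{prop}\label{Exact}
If a $2$-connected graph $G$ is glued from sides $H$ and $H'$ along three terminals, then
$$F_G=(1-z)(PQ'+QP')-RR'-z(1-z)\sum_\pi D_\pi D'_\pi.$$
\end{prop}

\begin{proof}
Suppose first that $\pi_1\ne\pi'_1$.
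In every shuffle, the first two letters receive the factor $a$ and the last two receive $b$.
The shuffles $s_1s_2s'_1s'_2$ and $s'_1s'_2s_1s_2$ have weights $(1-s'_1/s_2)^{-1}$ and $(1-s_1/s'_2)^{-1}$.
For the other four, $\phi_\nu=a(s_1)a(s'_1)b(s_2)b(s'_2)$.
Subtract this product from every $\phi_\nu$, recalling that the weights sum to $1$, and use the identity
$$\frac{a(p)b(q)-a(q)b(p)}{1-q/p}=1-z-a(q)b(p).$$
The result is
\begin{equation}\label{Generic}
\Phi=(1-z)\big(a(s_1)b(s'_2)+b(s_2)a(s'_1)\big)-a(s_1)b(s_2)a(s'_1)b(s'_2).
\end{equation}

Now suppose that $\pi_1=\pi'_1$.
The only shuffles affected are the four beginning with $s_1$ and $s'_1$, where $a$ now goes to the first and third letters.
Let $M_0$ be the matroid of Example~\ref{Pyramid}, with $s_1$ parallel to $s'_1$.
These four shuffles are exactly the orderings at which the greedy bases of $M_0$ and $U_{2,4}$ differ, and they differ in the same way.
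By Lemma~\ref{Orderings}, the sum $\sum w_\nu\phi_\nu$ changes by $F_{M_0}-F_{U_{2,4}}=-z(1-z)$.

In both cases, then, $\Phi$ is the right side of~\eqref{Generic} minus
$$z(1-z)\sum_\pi(1-\delta_\pi)(1-\delta'_\pi).$$
Substitute this in Proposition~\ref{Glue}.
The two sides have disjoint variables, so constant terms multiply, and $\CT F_G=F_G$ by Theorem~\ref{FSthm}.
\end{proof}

It is convenient to shift our brackets. Write
$$\langle1\rangle=1+u,\quad P=1+p,\quad Q=1+q,\quad R=1-z+r,\quad D_\pi=1+d_\pi.$$
We have $a(s_1)b(s_2)=a(s_1)+b(s_2)-(1-z)-z\sum_\pi(1-\delta_\pi)$, and therefore
\begin{equation}\label{Relation}
r=p+q-z-(1-z)u-z\sum_\pi d_\pi.
\end{equation}
With this relation, Proposition~\ref{Exact} becomes
\begin{equation}\label{Shifted}
F_G=(1-z)\Big(1+(1-z)(u+u')+pq'+qp'-z\sum_\pi d_\pi d'_\pi\Big)-rr'.
\end{equation}

\begin{lemma}\label{FirstOrder}
Let $H$ be a side such that $H-Z$ has $k$ components. Assume that $k\ge1$ or that $H$ is a triangle.
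Let $\mu$ be the number of vertices that lie on every path between distinct terminals.
Then $u$ and the $d_\pi$ are divisible by $z$, and
$$p\equiv u+(1-\mu)z,\qquad q\equiv u+kz\pmod{z^2}.$$
\end{lemma}

\begin{proof}
The constant coefficient of $\langle1\rangle$ is $1$.
By Lemma~\ref{Demazure}, that of $D_\pi$ is $\chi\{A:\pi(A)=\pi\}$.
This is $1$, by Lemma~\ref{States} if $k\ge1$ and by inspection for the triangle.

The coefficient of $z$ in $q-u=-\langle ys_2\rangle$ is given by Lemma~\ref{Components} with $\cU=\{\hat1\}$.
Here $\cC(\cU)$ is a circle, so the coefficient is $k$.

The coefficient of $z$ in $p-u=-\langle x/s_1\rangle$ is $\CT\int s_1^{-1}\sum_{j\notin B(\tau)}t_j$.
Checking the three possibilities for $\pi_1$ gives
$$\frac1{s_1}=\frac1{t_{1,\{2,3\}}}+\frac1{t_{2,\{1,3\}}}-\frac1{t_{1,\{2\}}}.$$
For a given vertex or edge, let $\epsilon_{ij}$ be $1$ if it lies on every path from $i$ to $j$, endpoints included, and $0$ otherwise.
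By Lemma~\ref{CutVertices}, our coefficient is $1$, plus the sum over edges of
$$\epsilon_{12}\epsilon_{13}+\epsilon_{12}\epsilon_{23}-\epsilon_{12},$$
minus the same sum over vertices.
If $\epsilon_{12}=1$ then $\epsilon_{13}=1$ or $\epsilon_{23}=1$, so this expression equals $\epsilon_{12}\epsilon_{13}\epsilon_{23}$.
It vanishes for every edge, since deleting an edge leaves at most two components.
So the coefficient is $1-\mu$.
\end{proof}

\begin{example}\label{Triangle}
For the triangle, $\omega$ does not involve $x$.
So $\langle1\rangle$, $Q$ and $D_\pi$ are constants and $P$ has degree at most one.
Lemma~\ref{FirstOrder} and~\eqref{Relation} give $p=z$ and $u=q=r=d_\pi=0$.
For the star with three edges, $\omega$ does not involve $y$, and in the same way $q=z$ and $u=p=r=d_\pi=0$.
Gluing the two, we get $F_{K_4}=(1-z)(1+z^2)$.
Thus $g_{K_4}=2\lambda+2\lambda^2+\lambda^3$ and $N_2(K_4)=1$.
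\end{example}

\begin{proof}[Proof of Theorem~\ref{ThreeSum}]
Since $G$ is $3$-connected, $H$ and $H'$ are sides, and $H^\triangle$ and $H'^\triangle$ are $2$-connected.
Apply~\eqref{Shifted} to $H$ and a triangle:
$$F_{H^\triangle}=(1-z)\big(1+(1-z)u+zq\big).$$
By Corollary~\ref{NOne}, $u$ is divisible by $z^2$.
If $u_2$ is its coefficient of $z^2$, then $N_2(H^\triangle)=u_2+k$.
Lemma~\ref{FirstOrder} and~\eqref{Relation} now give
$$p\equiv(1-\mu)z,\qquad q\equiv kz,\qquad r\equiv(k-\mu)z\pmod{z^2}.$$
The same holds for $H'$. Taking the coefficient of $z^2$ in~\eqref{Shifted},
\begin{align*}
N_2(G)&=u_2+u'_2+(1-\mu)k'+k(1-\mu')-(k-\mu)(k'-\mu')\\
&=N_2(H^\triangle)+N_2(H'^\triangle)-kk'-\mu\mu'.
\end{align*}

Suppose a vertex $v$ lies on every path of $H$ between distinct terminals.
It is not a terminal, because $k\ge1$, and $H$ has no edge between terminals.
Any component of $H-Z-v$ would be adjacent to at most one terminal, contrary to $3$-connectivity.
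So $H$ is a star with three edges.
The two sides cannot both be stars, as $K_{2,3}$ is not $3$-connected.
Hence $\mu\mu'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Planar}]
We use Steinitz's reduction theorem \cite[Lecture 4]{Zie}.
It says that every $3$-connected planar graph can be brought to $K_4$ through a sequence of $3$-connected planar graphs, by steps of two kinds.
The first replaces a trivalent vertex by a triangle and then removes parallel edges.
The second replaces a triangular face by a trivalent vertex and then suppresses vertices of degree two.
By Example~\ref{Triangle}, it is enough to show that each step preserves $N_2$ when applied to a graph $G\ne K_4$.

The two kinds of step are exchanged by planar duality, which preserves $3$-connectivity.
So, by Theorem~\ref{FSthm}, we need only treat the first.
Let $v$ be a trivalent vertex with neighbors $Z$, and let $H=G-v$.
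Then $H-Z$ is nonempty, and each of its components is adjacent to all of $Z$.
Two components, together with $v$, would give a $K_{3,3}$ minor.
So $k=1$, and Theorem~\ref{ThreeSum} gives
$$N_2(G)=N_2(H^\triangle)+N_2(K_4)-1=N_2(H^\triangle).$$
Removing parallel edges does not change $g$.
\end{proof}

\begin{example}\label{Bipartite}
Let $n\ge3$. Splitting off the trivalent vertices on one side of $K_{3,n}$ one at a time, we find
$$N_2(K_{3,n})=n-\binom n2=1-\binom{n-1}2.$$
In particular $N_2(K_{3,3})=0$.
\end{example}

\section{Proof of Theorem \ref{Twist}}\label{sec:twist}

Now let $Z=\{1,2,3,4\}$ and let $\theta$ be a double transposition of $Z$.
If $G$ is glued from sides $H$ and $H'$, let $G^\theta$ be the graph in which terminal $i$ of $H$ is glued instead to terminal $\theta(i)$ of $H'$.
To twist a cut of four edges, we subdivide those edges and use the new vertices as terminals. Subdividing does not change $g$.

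\begin{theorem}\label{Twist}
We have $N_2(G)=N_2(G^\theta)$ if $G^\theta$ is obtained from $G$ by twisting either
\begin{enumerate}
\item[\rm(a)] a cut of four edges, where $G$ and $G^\theta$ are $3$-connected, or
\item[\rm(b)] a cut of four vertices, where $G$ is $4$-connected and has at least seven vertices.
\end{enumerate}
\end{theorem}

This time we will not need the kernel explicitly. Write $\Phi^{ij}$ and $\omega^{ij}$ for the coefficients of $x^iy^j$ in $\Phi$ and $\omega$.

\begin{lemma}\label{Degrees}
We have $\Phi^{00}=1$ and $\Phi^{10}=\Phi^{01}=0$.
The coefficient $\Phi^{11}$ is homogeneous of degree zero in the $s_i$.
The coefficient $\Phi^{20}$ is a bilinear form in the $1/s_i$ and the $1/s'_j$, and $\Phi^{02}$ is a bilinear form in the $s_i$ and the $s'_j$.
\end{lemma}

\begin{proof}
The weights sum to $1$, so $\Phi^{00}=1$.
Multiply all the $s_i$ by $L$ and let $L\to\infty$.
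The weight of a shuffle is $O(L^{-1})$ if some primed letter precedes an unprimed one.
The remaining shuffle has bounded weight, and gives $a$ to all the unprimed letters and $b$ to all the primed ones.
It follows that $\Phi^{10}$ and $\Phi^{20}$ are $O(L^{-1})$, and that $\Phi^{11}$ is $O(1)$.
The same bounds hold on scaling the primed letters.
The total degrees of these three Laurent polynomials are $-1$, $-2$ and $0$.
So the first vanishes, the second has bidegree $(-1,-1)$, and the third has bidegree $(0,0)$.

Every weight stays bounded when a single letter tends to $\infty$.
Hence $\Phi^{20}$ contains no positive power of any letter, and it is bilinear as claimed.
The statements about $\Phi^{01}$ and $\Phi^{02}$ follow in the same way, taking limits at $0$.
\end{proof}

Let $V$ be the $\QQ$-vector space with a basis vector $[\pi]$ for each partition of $Z$. For a side $H$, define
$$m(H)=\sum_{v\notin Z}[\pi(H-v)]-\sum_{e}[\pi(H-e)]\in V,$$
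where $v$ runs over vertices and $e$ over edges.

\begin{prop}\label{Defect}
There is an $S_4$-invariant bilinear form $\gamma$ on $V$ with the following property.
If $H$ and $H'$ are sides with $H-Z$ and $H'-Z$ nonempty, and $G$ and $G^\theta$ are $2$-connected, then
$$N_2(G)-N_2(G^\theta)=\gamma\big(m(H),\,m(H')-\theta m(H')\big).$$
\end{prop}

Since $\gamma$ is invariant and $\theta^2=1$, the right side is unchanged if a $\theta$-invariant vector is added to $m(H)$ or to $m(H')$.

\begin{proof}
We take the constant term of the coefficient of $x^2y^2$ in Proposition~\ref{Glue}.
Twisting replaces $\Phi(\pi_\bullet,\pi'_\bullet)$ by $\Phi(\pi_\bullet,\theta\pi'_\bullet)=\Phi(\theta\pi_\bullet,\pi'_\bullet)$.
We sort the terms according to the degrees in $x$ and $y$ supplied by $\omega$ and $\omega'$.

\smallskip
\emph{Step 1: terms using $\omega^{00}=1$ or $\omega'^{00}=1$ are unchanged by the twist.}
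By symmetry we treat $\omega^{00}$. Fix $\tau'$.
A homogeneous part of $\Phi$ in the $s_i$ is a power of $s_1$ times a Laurent polynomial $\psi(\rho_1,\rho_2)$ in $\rho_i=s_{i+1}/s_i$, depending on the flag.
By Proposition~\ref{Glue}, $\psi(\rho_1,1)$ depends only on $\pi_1$ and $\psi(1,\rho_2)$ only on $\pi_2$.
Any two choices of $\pi_1$ lie below a common $\pi_2$, so $\psi(1,1)$ depends on neither.
Inclusion--exclusion therefore writes $\psi$ as
$$\psi(1,1)+\sum_{\pi}\psi_\pi(\delta_\pi)+\sum_{\pi<\pi^+}\psi_{\pi,\pi^+}(\delta_\pi,\delta_{\pi^+}),$$
for Laurent polynomials $\psi_\pi$ and $\psi_{\pi,\pi^+}$ which vanish when any argument is $1$.
In particular $\Phi$ is compatible in each ordering, so the groups of terms we are considering are separately Laurent polynomials.

Only the part of degree zero has a constant term.
So it suffices to show that $\CT\int\prod\delta_\pi^{n_\pi}$ is unchanged when the exponents are permuted by $\theta$.
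By Lemma~\ref{Demazure}, this number is $1-\chi\{A:\pi(A)\in\Sigma\}$, where $\Sigma=\{\pi:n_\pi>0\}$.
Grouping chains of subsets by their images, we see that this Euler characteristic is determined, through inclusion--exclusion, by its values for the chains contained in $\Sigma$.
Lemma~\ref{States} gives the value $1$ for every nonempty chain, except one consisting of a single partition into two pairs.
Such a partition is fixed by $\theta$. This completes the step.

\smallskip
In the remaining terms $\Phi$ supplies total degree at most two.
By Lemma~\ref{Degrees}, the terms using $\Phi^{00}$, $\Phi^{10}$ or $\Phi^{01}$ do not see the twist.
A term using $\Phi^{11}$ uses $\omega^{10}$ or $\omega^{01}$. It has degree $\pm1$ in the variables of $H$, so it has no constant term.
We are left with $\Phi^{02}$ and $\Phi^{20}$.

\smallskip
\emph{Step 2: the term $\omega^{01}\omega'^{01}\Phi^{20}$.}
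Put $\Delta_i=1/s_i-1/s_{i+1}$ for $i=1,2$, and $\Delta_3=1/s_3$.
By Lemma~\ref{Degrees}, $\Phi^{20}$ is a linear combination of the products $\Delta_i\Delta'_j$.
By Proposition~\ref{Glue}, changing $\pi_h$ affects only the coefficients with $i=h$, and similarly for the primed flag.
Hence
$$\Phi^{20}=\sum_{i,j}\gamma(\pi_i,\pi'_j)\,\Delta_i\Delta'_j$$
for some numbers $\gamma(\pi,\pi')$.
We regard these as a bilinear form on $V$, vanishing when either argument is $[\hat0]$.
It is $S_4$-invariant because $\Phi$ is.

For a function $\phi$ on partitions with $\phi(\hat0)=0$, put
$$\xi(\phi)=\CT\int\Big(\sum_i\phi(\pi_i)\Delta_i\Big)\sum_{j\notin B(\tau)}t_j.$$
We regard $\xi$ as a vector in $V$, defined up to a multiple of $[\hat0]$.
Our term equals $\gamma(\xi,\xi')$ for $G$, and $\gamma(\xi,\theta\xi')$ for $G^\theta$.
So it contributes the stated difference, provided that $\xi-m(H)$ is $\theta$-invariant.

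To check this, let $v\in Z$ and $\emptyset\ne U\subseteq Z\setminus\{v\}$, and let $\phi_{v,U}$ indicate that the block of $v$ meets $U$.
Then $\sum_i\phi_{v,U}(\pi_i)\Delta_i=1/t_{v,U}$.
A terminal other than $v$ lies on every path from $v$ to $U$ exactly when it is the only element of $U$.
Writing $m(H)=\sum m_\pi[\pi]$, Lemma~\ref{CutVertices} gives
$$\xi(\phi_{v,U})-\sum_\pi m_\pi\phi_{v,U}(\pi)=-\sum_\pi m_\pi-\begin{cases}1&\text{if }|U|=1,\\0&\text{if }|U|>1.\end{cases}$$
The right side is unchanged when $\theta$ is applied to $(v,U)$.

By inclusion--exclusion, the $\phi_{v,U}$ and the constants span the functions which indicate that a given set is a block.
Adding the indicators of the three partitions into two pairs, we obtain every function on partitions; the constants are not needed for functions vanishing at $\hat0$.
These three indicators are fixed by $\theta$.
So $\xi-m(H)$ is $\theta$-invariant.

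\smallskip
\emph{Step 3: the term $\omega^{10}\omega'^{10}\Phi^{02}$ is unchanged by the twist.}
Repeat the beginning of Step 2 with $s_i$ in place of $1/s_i$.
The term takes the form $\gamma^*(\eta,\eta')$, where $\gamma^*$ is $S_4$-invariant and $\eta$ sends the indicator of an upward closed set $\cU$ to the number computed in Lemma~\ref{Components}.
That number does not change when $\cU$ is permuted, and these indicators span the functions vanishing at $\hat0$.
So $\eta$ is $\theta$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Twist}]
(a) Let the edges of the cut be $v_iv'_i$, joining the induced subgraphs $K$ and $K'$.
These are connected, since $G$ is $3$-edge-connected.
The side $H$ consists of $K$ with a terminal $i$ attached at each $v_i$.
We compute $m(H)$ modulo $\theta$-invariant vectors, so partitions with no singleton block may be ignored.

Write $\langle i\rangle$ for the basis vector of the partition into $\{i\}$ and its complement.
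The edge at terminal $i$ contributes $-\langle i\rangle$.
Deleting an edge of $K$ cannot isolate a terminal, as $G$ has no cut of two edges.
Suppose that deleting a vertex $v\ne v_i$ isolates terminal $i$.
The component of $v_i$ in $K-v$ then has only $v$ and $v'_i$ as neighbors in $G$.
So there are no further vertices, and the other three edges of the cut are parallel, which is impossible.
Thus $\{i\}$ is a block of $\pi(H-v)$ if and only if $v=v_i$.

In particular no vertex equals exactly three of the $v_i$.
If all four coincide, $m(H)$ is $\theta$-invariant and we are done; the same applies to $H'$.
Otherwise $m(H)$ is congruent to the sum, over the pairs $\{i,j\}$ with $v_i=v_j$, of the vectors
$$n_{ij}=\big[\{i\},\{j\},Z\setminus\{i,j\}\big]-\langle i\rangle-\langle j\rangle.$$
By invariance, $\gamma(n_{ij},n_{i'j'})$ depends only on the size of $\{i,j\}\cap\{i',j'\}$.
Now $\theta$ sends each pair to itself or to its complement.
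So it can alter this size only by exchanging $0$ and $2$.
But size $2$ would mean a pair of parallel edges in $G$ or $G^\theta$.
The difference in Proposition~\ref{Defect} is therefore zero.

(b) By $4$-connectivity, $H$ and $H'$ are sides.
Moreover, for any vertex $v\notin Z$ of $H$, each component of $H-Z-v$ is adjacent to at least three terminals, and likewise for $H'$.
It follows that $G^\theta$ is $2$-connected.
One side, say $H$, has at least two vertices outside $Z$.
Then $\pi(H-v)$ has a block of size at least three.
It isolates terminal $i$ exactly when $v$ is the only neighbor of $i$ in $H$.
In that case the contributions of $v$ and the edge $iv$ to $m(H)$ cancel.

Conversely, an edge $e$ whose deletion separates terminals has an end $v\notin Z$, and deleting $v$ separates them too.
So $v$ is the only neighbor of some terminal $i$, and $e$ separates $i$ from the other terminals.
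All vertices other than $i$ and $v$ are connected to those terminals in $H-v$.
Thus $e=iv$, since otherwise $v$ would have degree two.
We conclude that $m(H)$ is a multiple of $[\hat1]$, and Proposition~\ref{Defect} finishes the proof.
\end{proof}

These identities do not give a formula for $N_2$ on all graphs.

\begin{question}
Can $N_2(G)$ be computed in polynomial time?
\end{question}

\section{Proof of Theorem \ref{Flow}}\label{sec:flow}

We now expand the localization formula near $z=1$. Recall that $T_G(0,y)=\sum\beta_jy^j$.

\begin{theorem}\label{Flow}
If $G$ is a $2$-connected cubic graph with $n$ vertices, then $g_G''(0)=2n\beta_1-4\beta_2$.
\end{theorem}

Let $M$ be the matroid dual to $G$.
It has rank $r=n/2+1$ on a set $E$ of size $3n/2$, and $g_M=g_G$.
In this section greedy bases, ranks and flats refer to $M$.

Following~\cite{BEST}, we pass from $K$-theory to Chow rings by the substitution $t_e=1+u_e$.
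An ordering $\sigma$ gives a chamber $\{u_{\sigma_1}\ge u_{\sigma_2}\ge\cdots\}$ in $\RR^E$.
For a continuous function $f$ which is a polynomial $f_\sigma$ on each chamber, the sum
$$\sum_\sigma\frac{f_\sigma\prod_{j\notin B(\sigma)}(-u_j)}{\prod_i(u_{\sigma_i}-u_{\sigma_{i+1}})}$$
is a polynomial. Let $\deg f$ be its value at $u=0$; only the part of $f$ of degree $r-1$ contributes.
Let $c_k$ be the $k$-th elementary symmetric function of the $u_i$ with $i\in B(\sigma)$, and let $\alpha=-\min_eu_e$.

The \newword{Bergman fan} consists of the $u$ for which every set $\{e:u_e\ge h\}$ is a flat.
Let $A(M)$ be the ring of piecewise polynomial functions on this fan, modulo the ideal generated by the $u_e$.
We quote three facts.

\begin{theorem}[{\cite[Theorem A and Sections 7, 8]{BEST}; see also \cite{LRS}}]\label{Chow}
With this notation:
\begin{enumerate}
\item[\rm(a)] $\deg f$ depends only on the image of $f$ in $A(M)$.
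\item[\rm(b)] $\deg(c_{r-1})=\beta_1$ and $\deg(\alpha c_{r-2})=\beta_2$.
\item[\rm(c)] If $f$ is piecewise linear and $f(e_E)=0$, then
$$\deg(fc_{r-2})=\sum_Jf(e_J)\,\beta(M|J)\,\beta(M/J),$$
where $J$ runs over the proper nonempty flats and $\beta$ is Crapo's invariant.
\end{enumerate}
\end{theorem}

For a vertex $v$ of $G$, put $\alpha_v=-\min_{e\ni v}u_e$.

\begin{lemma}\label{Vertex}
We have $\deg(\alpha_vc_{r-2})=\beta_1$.
\end{lemma}

\begin{proof}
Let $u_1,u_2,u_3$ be the coordinates of the edges at $v$, with maximum $u_+$ and minimum $u_-=-\alpha_v$.
These edges form a circuit of $M$, so on the Bergman fan the minimum is attained at least twice.
There we have
$$u_++2u_-=u_1+u_2+u_3\quad\text{and}\quad(u_1-u_-)(u_2-u_-)=0.$$
Hence, in $A(M)$, we have $u_++u_-=\alpha_v$ and $u_+u_-=\alpha_v^2=0$.

A maximal cone of the fan corresponds to a chain of flats $\emptyset=J_0\subset\cdots\subset J_r=E$.
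On it, $u$ is constant on each $J_i\setminus J_{i-1}$, and the $c_k$ are the elementary symmetric functions of these $r$ values.
The set $J_i\setminus J_{i-1}$ is a series class of the bridgeless graph $G-J_{i-1}$, so it lies in a cycle.
It therefore cannot contain all three edges at $v$.
Thus $u_+$ and $u_-$ are the values on two different sets.
On the Bergman fan we may then write
$$1+c_1+\cdots+c_r=(1+u_+)(1+u_-)(1+c'_1+\cdots+c'_{r-2}),$$
with $c'_k$ piecewise polynomial of degree $k$.
In $A(M)$, the first two factors multiply to $1+\alpha_v$.
So $c_{r-1}=\alpha_vc'_{r-2}=\alpha_vc_{r-2}$, and Theorem~\ref{Chow} applies.
\end{proof}

\begin{lemma}\label{Determinant}
We have $\deg\big((c_1+\alpha-\sum_v\alpha_v)\,c_{r-2}\big)=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{Chow}(a), we may replace the first factor by
$$f=c_1+\alpha-\sum_v\alpha_v-\sum_eu_e.$$
Then $f(e_E)=r-1+n-3n/2=0$.
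Let $J$ be a proper flat with $\beta(M/J)\ne0$.
Then $M/J$ is connected, so the edges outside $J$ form a connected subgraph of $G$, say on $n'$ vertices.
The formula for the rank function of a dual matroid gives $c_1(e_J)=\rk J=|J|-n+n'$.
Also $\alpha(e_J)=0$, and $-\sum_v\alpha_v(e_J)=n-n'$ counts the vertices all of whose edges are in $J$.
So $f(e_J)=0$, and we conclude by Theorem~\ref{Chow}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Flow}]
In Lemma~\ref{Orderings}, set $y=1$, $x=1-s$ and $t_e=1+u_e$.
Since $1-t_j/t_i=(u_i-u_j)/t_i$, we obtain
$$-g_G(-s)=\sum_\sigma\frac{\prod_{i\in B(\sigma)}(s+u_i)\ \prod_{j\notin B(\sigma)}(-u_j)\ \prod'_j(1+u_j)}{\prod_i(u_{\sigma_i}-u_{\sigma_{i+1}})}.$$
Here $\prod'$ runs over the $j\notin B(\sigma)$ other than the last element of $\sigma$.
(That element is never in $B(\sigma)$, because $M$ has no coloops.)
The linear part of $\prod'$ is $\sum_eu_e-c_1+\alpha$.
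Take the coefficient of $s^2$ and set $u=0$, to get
$$\tfrac12g_G''(0)=\deg\big((c_1-\alpha)c_{r-2}\big).$$
By Lemma~\ref{Determinant}, the right side is $\sum_v\deg(\alpha_vc_{r-2})-2\deg(\alpha c_{r-2})$.
By Lemma~\ref{Vertex} and Theorem~\ref{Chow}(b), this is $n\beta_1-2\beta_2$.
\end{proof}

\begin{example}
For $K_4$ we have $T(0,y)=2y+3y^2+y^3$, so $g''(0)=16-12=4$, in agreement with Example~\ref{Triangle}.
For $K_{3,3}$ we have $T(0,y)=5y+9y^2+5y^3+y^4$, so $g=5\lambda+12\lambda^2+\cdots$.
The degree of $g$ is at most the corank, which is $4$.
By Corollary~\ref{NOne}, then, $1+N_2+N_3=5$ and $2N_2+3N_3=12$.
This gives $N_2(K_{3,3})=0$, as we found by a different route in Example~\ref{Bipartite}.
\end{example}

\end{document}
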